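\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]

\newcommand{\bt}{{\mathbb{T}}}
\newcommand{\s}{\sigma}
\newcommand{\p}{\phi}
\renewcommand{\th}{\theta}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Entropy integrals for continuous and smooth weights]
{The sharp growth of the polynomial entropy integrals for continuous and smooth Szeg\H{o} weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the orthonormal polynomials $\p_n$ of a Szeg\H o measure $\s$ on the unit circle and their entropy integrals
$$
\e_n=\int_\bt|\p_n|^2\log|\p_n|\,d\s .
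$$
Denisov and Kupin used point masses to show that the bound $\e_n=o(\sqrt n)$ is sharp, and conjectured that an absolutely continuous example exists. We construct an example with a continuous density which has a single zero. We also determine how the answer depends on the smoothness of the density. The sharp bound is $o(\sqrt n/\log n)$ for H\"older and for $C^\infty$ weights, and $o(n^{1/2-1/s})$ in the Gevrey class of order $s>2$. For $s\le2$ the entropies converge. Finally, for every Szeg\H o measure they converge in the strong Ces\`aro sense.
\end{abstract}

\maketitle

\section{Introduction}\label{s0}

Denote by $m$ the normalized Lebesgue measure on the unit circle $\bt$. A probability measure $d\s=w\,dm+d\s_s$, with singular part $\s_s$, belongs to the Szeg\H o class $(S)$ if $\log w\in L^1(m)$. When $\s_s=0$, we identify $\s$ with the weight $w$. We write $\p_n$ for the orthonormal polynomials of $\s$ and refer to Simon \cite{si} for their basic theory.

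How large can $\p_n$ be, and how does this depend on the regularity of $\s$? We study this question for the entropy integrals
$$
\e_n(\s)=\int_\bt|\p_n|^2\log|\p_n|\,d\s .
$$
For a smooth positive weight, $|\p_n|^2\to 1/w$ uniformly, so $\e_n$ tends to
$$
\e_\infty=-\frac12\int_\bt\log w\,dm .
$$
This number is finite for all $\s\in(S)$, and the convergence was expected to hold in the whole class. Beckermann et al.\ \cite{beck} proved the corresponding lower bound for Szeg\H o weights on an interval. Convergence is known if $w,1/w\in{\rm BMO}$ (Denisov and Rush \cite{dr}) and, more generally, if $w$ is a Muckenhoupt $A_2$ weight (Alexis, Aptekarev, and Denisov \cite{aad}).

In general it fails. Denisov and Kupin \cite{dk} observed that $\e_n=o(\sqrt n)$ for $\s\in(S)$ and, given any $h(n)\to0$, constructed $\s\in(S)$ with $\e_n\ge h(n)\sqrt n$ infinitely often. The growth in their example comes from point masses. They conjectured that $\s$ can be made absolutely continuous, and verified this when $\s$ is allowed to depend on $n$. Later, Aptekarev, Denisov, and Tulyakov \cite{adt} showed that the largest value of $\e_n$ under the Steklov condition $w\ge\delta$ is of order $\log n$.

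We prove the conjecture of \cite{dk} as the limiting case of a sharp result for a whole scale of smoothness. Call $\La:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is concave, increasing, unbounded, and $\La(0)=0$. Then $\La(t)/t$ does not increase and $\La$ is subadditive, so the norm
$$
\|f\|_\La=\sum_{k\in\mathbb Z}|\hat f(k)|\,e^{\La(|k|)}
$$
defines a Banach algebra $A_\La$ of continuous functions on $\bt$.

\begin{theorem}\label{t1}
Let $\La$ be admissible, with $\La(t)=O(t^a)$ as $t\to\infty$ for some $a<1/2$. For every positive sequence $h(n)\to0$ there is a weight $w\in(S)\cap A_\La$, vanishing only at $z=1$, such that
$$
\e_n(w)\ge h(n)\,\frac{\sqrt n}{\La(n)}\qquad\text{for infinitely many }n.
$$
\end{theorem}

Since $\La$ may grow as slowly as we wish, the full rate $h(n)\sqrt n$ of \cite{dk} is attained by a continuous weight, even by one with an absolutely convergent Fourier series. The zero cannot be removed, because a positive continuous weight belongs to $A_2$.

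The rate in theorem \ref{t1} is the best possible. Let $E_n(w)$ be the uniform distance from $w$ to the trigonometric polynomials of degree at most $n$. Every $w\in A_\La$ satisfies $E_n(w)=O(e^{-\La(n)})$.

\begin{theorem}\label{t2}
Let $\La$ be admissible. If a weight $w\in(S)$ satisfies $E_n(w)=O(e^{-\La(n)})$, then
$$
\e_n(w)=\e_\infty+o\Bigl(1+\frac{\sqrt n}{\La(n)}\Bigr).
$$
\end{theorem}

The resulting sharp bounds for continuous, H\"older, $C^\infty$, and Gevrey weights are listed in corollary \ref{c1}.

It was also suggested in \cite{dk} that the averages of $\e_n$ might be controlled under mild assumptions. The Szeg\H o condition turns out to be enough.

\begin{theorem}\label{t3}
For every $\s\in(S)$, with an arbitrary singular part,
$$
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}|\e_n(\s)-\e_\infty|=0 .
$$
\end{theorem}

Thus the entropies can tend to infinity only along a subsequence of density zero. For pointwise Ces\`aro asymptotics of $|\p_n|^2$, see M\'at\'e, Nevai, and Totik \cite{mnt2} and Bessonov and Nicolau \cite{bn}.

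We write $X\lesssim Y$ if $X\le CY$ with a constant $C$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. Positive constants $c,C$ may change from line to line. A function of $z=e^{i\th}\in\bt$ is also regarded as a function of $\th\in[-\pi,\pi]$. The space of polynomials of degree at most $n$ is $\cP_n$, and $\|\cdot\|_p$ is the norm of $L^p(m)$.

\section{Preliminaries and main lemmas}\label{s1}

Let $\s\in(S)$. Denote by $\kappa_n$ the leading coefficient of $\p_n$, by $\p_n^*$ the reversed polynomial, and by $K_n(z,\zeta)=\sum_{j\le n}\p_j(z)\overline{\p_j(\zeta)}$ the Christoffel--Darboux kernel. We need the following facts, see \cite[Ch.~1, 2]{si}.

\begin{itemize}
\item The polynomial $\p_n^*$ has no zeros in the closed unit disk. The measures $\s$ and $|\p_n|^{-2}dm$ give the same integral to every trigonometric polynomial of degree at most $n$.

\item By Szeg\H o's theorem, $\int\log|\p_n|\,dm=\log\kappa_n$ increases from $0$ to $\e_\infty$, and
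\begin{equation}\label{sz}
\int_\bt\bigl||\p_n|^2w-1\bigr|\,dm+\int_\bt|\p_n|^2d\s_s\to0 .
\end{equation}
Consequently,
\begin{equation}\label{log}
\log|\p_n|\to-\tfrac12\log w\quad\text{in }L^1(m).
\end{equation}
Indeed, the functions converge in measure, their integrals converge, and their negative parts are uniformly integrable because $\int|\p_n|^{-2}dm=1$.

\item The Schur parameters $\gamma_k$ are square summable. As in \cite{dk}, the Szeg\H o recurrence gives
\begin{equation}\label{sup}
\max_\bt\log^+|\p_n|\le\log\kappa_n+\sum_{k<n}|\gamma_k|=o(\sqrt n).
\end{equation}

\item The definition of $\e_n(w)$ makes sense for weights of any total mass, and $\e_n(cw)=\e_n(w)-\frac12\log c$. For fixed $n$, the entropy is invariant under rotations of the weight, and it is continuous with respect to uniform convergence to a nonzero weight.
\end{itemize}

We now define the factor by which the weight will be multiplied at each step of the construction. Let $\La$ be as in theorem \ref{t1}. Fix $\ve\in(0,1/4)$ with $\La(t)=O(t^{1/2-2\ve})$, and put $\beta=2/(1-2\ve)>2$. Since $\beta/2>1$, there is a function $0\le\chi\le1$ on $\mathbb R$ which equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and satisfies $|\chi^{(p)}|\le C^{p+1}p!^{\beta/2}$ for all $p$.

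\smallskip
{\bf Definition of the factor $g$.} The parameters are $\tau\in(0,1)$, a number $L>0$ with $L(3+1/\ve)\le10^{-3}$, and a large even integer $N$. Set
$$
\eta=N^{-1/2},\qquad \ell=\lceil C_L\La(N)\rceil,\qquad \ell_k=2^k\ell,\qquad \rho_k=2^{-\ve k}/\ell ,
$$
where $C_L$ will be chosen in lemma \ref{l1}. Let $M$ be the largest $k$ with $\ell_k\le N/2$. Both $\ell$ and $M$ tend to infinity with $N$. We take $N$ so large that $\eta\le\rho_M$; in particular, $\ell\le\sqrt N$.

The measure
$$
\nu=L\Bigl(\delta_\eta+\sum_{k=1}^Mk^{-2}\delta_{\rho_k}+t^{\ve-1}dt\Bigr)\quad\text{on }[\eta,1]
$$
has mass at most $10^{-3}$. Put
$$
H(z)=\int\frac{1+t+z}{1+t-z}\,d\nu(t)
$$
and, on $\bt$,
$$
U=2\Re H,\qquad \Theta=z^Ne^{\bar H-H}.
$$
On $\bt$, the real part of the integrand is comparable to $t/(t^2+\th^2)$. Hence the three parts of $\nu$ give, with constants depending only on $\ve$,
\begin{align}
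U&\gtrsim L\sqrt N&&\text{for }|\th|\le\eta,\label{u1}\\
U&\gtrsim Lk^{-2}/\rho_k\gtrsim Lk^4\ell&&\text{for }|\th|\le2\rho_k,\ 1\le k\le M,\label{u2}\\
U&\gtrsim L(|\th|+\eta)^{\ve-1}&&\text{for all }\th.\label{u3}
\end{align}
Let $F_k$ be the Fej\'er kernel of order $k^4$,
$$
F_k(\zeta)=\sum_{|j|<k^4}\Bigl(1-\frac{|j|}{k^4}\Bigr)\zeta^j=\frac{|1-\zeta^{k^4}|^2}{k^4|1-\zeta|^2},\qquad\zeta\in\bt .
$$
Put $\chi_k(\th)=\chi(\th/\rho_k)$ and
$$
P_k=\frac1{\ell_k}\Bigl|\sum_{j=0}^{\ell_k-1}\Bigl(1-\frac1{\ell_k}\Bigr)^jz^j\Bigr|^2\simeq\frac{\ell_k}{(1+\ell_k|\th|)^2},
$$
$$
V_0=\frac1{|1+1/\ell-z|^2}\simeq\frac1{\ell^{-2}+\th^2}.
$$
Finally, define
\begin{equation}\label{g}
V=V_0+\ell\chi_MP_M+\ell\sum_{k=1}^Mk^2\chi_kP_k\,F_k(-\Theta),\qquad g=e^{-U}(1+\tau V).
\end{equation}
The function $g$ is smooth and positive, and
\begin{equation}\label{logg}
\int_\bt\log g\,dm\ge-2H(0)\ge-2(3+1/\ve)L .
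\end{equation}

The factor $e^{-U}$ makes $g$ exponentially small near $z=1$. The oscillating sum in $V$ will force $K_n(1,1)$ to double within $O(\ell)$ consecutive degrees, so one of the corresponding polynomials carries mass $\gtrsim1/\ell$ near that point. Smoothness is preserved because the oscillations occur only where $e^{-U}$ is small. We check this first. Let
$$
W=\exp\Bigl(-2\int_0^1\Re\frac{1+t+z}{1+t-z}\;t^{\ve-1}dt\Bigr),\qquad z\in\bt .
$$
This function vanishes only at $z=1$, and $\int\log W\,dm=-2/\ve$.

\begin{lemma}\label{l1}
For every $b>0$ we have $W^b\in A_\La\cap C^\infty$, and $W^{1+b}\to W$ in $A_\La$ as $b\to0$. For each $L$ one can choose $C_L$ so that, as $N\to\infty$,
$$
\|e^{-U}-W^L\|_\La\to0,\qquad \|e^{-U}V\|_\La=O(1).
$$
\end{lemma}

\begin{proof}
For a smooth function $f$ of $\th$, put
$$
[f](\th)=\sum_{p\ge0}\frac{|f^{(p)}(\th)|}{p!^{\beta}} .
$$
By the Leibniz rule, $[f_1f_2]\le[f_1][f_2]$. Integration by parts gives $|\hat f(k)|\lesssim e^{-c|k|^{1/\beta}}\sup[f]$. Since $\La(t)=o(t^{1/\beta})$, we get $\|f\|_\La\lesssim\sup[f]$. By dominated convergence, a sequence with uniformly bounded $[\,\cdot\,]$ which converges almost everywhere also converges in $A_\La$.

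Fix $\th$ and let $d=|\th|+\eta$. In the complex disk $|\zeta-\th|\le cd$ we have $|1+t-e^{\pm i\zeta}|\gtrsim d$ for all $t\in[\eta,1]$. Therefore
$$
G_j(\zeta)=-(1+j)H(e^{i\zeta})-(1-j)H(e^{-i\zeta})
$$
is analytic in this disk and $|G_j'|\lesssim(1+|j|)d^{-2}$ there. For real arguments, $e^{-U}\Theta^j=z^{jN}e^{G_j}$. Let $p\ge1$. On the disk of radius $c\min\{d,\,pd^2/(1+|j|)\}$ about $\th$, the function $G_j$ varies by $O(p)$. Cauchy's estimate gives
$$
|(e^{G_j})^{(p)}(\th)|\le C^p\bigl(p!\,d^{-p}+(1+|j|)^pd^{-2p}\bigr)e^{-U(\th)} .
$$
We have $\sum_px^p/p!^{b}\le\exp(bx^{1/b})$ for $b\ge1$, and $1/(\beta-1)\le2/\beta=1-2\ve$. It follows that
\begin{equation}\label{gev}
[e^{G_j}]\le\exp\bigl(C(1+|j|)d^{2\ve-1}-U\bigr).
\end{equation}
The function $V_0$ extends analytically to $|\zeta-\th|\le cd$ with the bound $Cd^{-2}$, so $[V_0]\le\exp(Cd^{2\ve-1})$. On the support of $\chi_k$ we have $d\le3\rho_k$, and thus
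$$
[\chi_k]\le\exp(C\rho_k^{-2/\beta})\le\exp(Cd^{2\ve-1}).
$$

By \eqref{u3} and \eqref{gev} with $j=0$, both $[e^{-U}]$ and $[e^{-U}V_0]$ are bounded uniformly in $N$. The atoms of $\nu$ contribute $O(\ell^{-1}\th^{-2})$ to $U$, so $e^{-U}\to W^L$ for $\th\ne0$. Hence the convergence holds in $A_\La$.

The same computation with $\eta=0$ gives $[W^b]\le\exp(C|\th|^{2\ve-1}-c|\th|^{\ve-1})$ for $\th\ne0$, locally uniformly in $b>0$. All derivatives of $W^b$ therefore tend to zero as $\th\to0$, and the claims about $W^b$ follow.

It remains to treat the other terms of $V$. On the support of $\chi_k$, for $|j|<k^4$,
$$
(1+|j|)d^{2\ve-1}\le k^4(3\rho_k)^\ve d^{\ve-1}\lesssim\ell^{-\ve}d^{\ve-1}.
$$
So, by \eqref{u3} and \eqref{u2}, for large $N$ we have there
$$
[\chi_ke^{G_j}]\le e^{-U/2}\le e^{-2c_0Lk^4\ell},
$$
where $c_0>0$ depends only on $\ve$. Choose $C_L=1/(c_0L)$. The Fourier coefficients of $P_k$ are nonnegative and their sum is at most $\ell_k$. Hence
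$$
\|z^{jN}P_k\|_\La\le\ell_ke^{\La(k^4N)}\le\ell_ke^{k^4\La(N)}\le\ell_ke^{c_0Lk^4\ell}.
$$
Expanding $F_k(-\Theta)$ in powers of $\Theta$, we obtain
$$
\|e^{-U}(V-V_0)\|_\La\lesssim\sum_{k\ge1}k^62^k\ell^2e^{-c_0Lk^4\ell}\to0 .\qedhere
$$
\end{proof}

From now on $C_L$ is fixed as in lemma \ref{l1}. The next lemma is the main step in the proof of theorem \ref{t1}. The idea of concentrating mass at the zeros of a para-orthogonal polynomial, here approximately at the points where $\Theta=-1$, goes back to Rakhmanov \cite{ra1}. Formula \eqref{rep} below is a variant of the reproducing formula in a model space, cf.\ Clark \cite{cl}.

\begin{lemma}\label{l2}
Let $w_*$ be a bounded weight with $\log w_*\in L^1(m)$, which is positive and $C^\infty$ near $z=1$. Fix $L$ and $\tau$. There is $c>0$ such that, for every large even $N$,
$$
\max_{N/2\le n\le N}\e_n(w_*g)\ge c\,\frac{\sqrt N}{\La(N)} .
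$$
\end{lemma}

\begin{proof}
The constants in this proof may depend on $w_*,L,\tau,\La$, but not on $N$. Put $w=w_*g$.

Let $Q$ be the Taylor polynomial of $e^H$ of degree $N/2$; its coefficients are real. Since $|H|\le\sqrt N/100$ for $|z|\le1+\eta/2$, Cauchy's estimates give, for large $N$,
$$
|Q-e^H|+|Q'-(e^H)'|\le e^{-\sqrt N/5},\qquad|z|\le1 .
$$
In the closed unit disk $|e^H|\ge1$ and $|H'|\le N/100$. Thus $Q$ has no zeros there, and the function $B=z^NQ(1/z)/Q(z)$ is a Blaschke product divisible by $z^{N/2}$. On $\bt$ we have
$$
|Q|^{-2}\simeq e^{-U},\qquad|B-\Theta|\lesssim e^{-\sqrt N/5},\qquad|1-B|\lesssim\min\{1,N|\th|\}.
$$
Let $\tilde V$ be defined by \eqref{g} with $B$ in place of $\Theta$. Then $\tilde V-V\to0$ uniformly. Since $V\gtrsim1$, we get $1+\tau V\simeq\tilde V$.

Let $D$ be an outer function with $|D|^2=w_*$. It is smooth and nonzero on an arc around $1$, and we normalize it by $D(1)>0$. The unimodular function $\omega=\bar D/D$ then satisfies $|1-\omega|\lesssim|\th|$. With a polynomial $X$ we associate $f=XD/Q\in H^\infty$, so that
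\begin{equation}\label{norm}
\|X\|^2:=\int_\bt|X|^2w\,dm\simeq\int_\bt|f|^2\tilde V\,dm .
\end{equation}
Let $f_n$ correspond to $X=\p_n(w)$, and put
$$
\lambda_n=\sum_{j=0}^n|f_j(1)|^2=\max\{|f(1)|^2:\ X\in\cP_n,\ \|X\|\le1\}.
$$

{\bf First step: $\lambda_N\gtrsim1/\ell$.} Take $X=Q(1+B)\in\cP_N$. Then $f=D(1+B)$ and $f(1)=2D(1)$. We have $|1+B|^2F_k(-B)\le4k^{-4}$, $\int P_k\,dm\le1$, and $\int V_0\,dm\lesssim\ell$. Hence
$$
\|X\|^2\lesssim\ell\Bigl(1+\sum_kk^{-2}\Bigr)\lesssim\ell .
$$

{\bf Second step: $\lambda_{N-\ell_r}\lesssim1/(r\ell)$, uniformly in $1\le r<M$.} Suppose that $u\in H^2$ and $v\in\overline{zH^2}$ are smooth on an arc around $1$, and $u(1)=v(1)$. Then
$$
\int_\bt\frac{u-v}{1-\bar z}\,dm=u(1).
$$
Indeed, $(u-u(1))/(1-\bar z)$ and $(v-u(1)\bar z)/(1-\bar z)$ are in $L^2$. Since $1-z$ is outer, they lie in $zH^2$ and $\overline{zH^2}$, respectively, so both have mean zero.

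The function $f\omega\bar B=z^{-N}X\bar D/\bar Q$ has no frequencies above $\deg X-N$. For a polynomial $\psi$ we therefore have
\begin{equation}\label{rep}
\int_\bt f\psi\,\frac{B^j-\omega\bar B^{j+1}}{1-\bar z}\,dm=f(1)\psi(1)
\end{equation}
in each of the following two cases:
\begin{enumerate}
\item $j=0$ and $\deg X+\deg\psi<N$;
\item $j\ge1$, $\deg X\le N$, and $\deg\psi<N/2$.
\end{enumerate}

Put $R_k=\ell_k^{-1}(1+z+\dots+z^{\ell_k-1})$ and
$$
\psi_k=R_k-R_{k+1}=\frac{(1-z^{\ell_k})^2}{2\ell_k(1-z)}\quad(k<M),\qquad\psi_M=R_M .
$$
Then $\sum_{k=r}^M\psi_k=R_r$. For all $k\le M$,
\begin{equation}\label{psi}
|\psi_k|\lesssim\frac1{1+\ell_k|\th|},\qquad|\psi_k|\,\frac{\min\{1,N|\th|\}}{|1-z|}\lesssim P_k ,
\end{equation}
where for $k=M$ we used $\ell_M\simeq N$. With $q=k^4$, define
$$
\Gamma_k=\sum_{j=0}^{q-1}c_{kj}\bigl(B^j-\omega\bar B^{j+1}\bigr),\qquad c_{kj}=(-1)^j\,\frac{2q-1-2j}{2q-1}.
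$$
Here $c_{k0}=1$ and $\sum_jc_{kj}=q/(2q-1)\ge1/2$. Comparing the coefficients of the powers of $B$, we find
\begin{equation}\label{gam}
\Gamma_k=\frac q{2q-1}(1-\bar B)F_k(-B)+(1-\omega)\sum_{j=0}^{q-1}c_{kj}\bar B^{j+1}.
\end{equation}

Let $X\in\cP_{N-\ell_r}$ and $\|X\|\le1$. We claim that
\begin{equation}\label{key}
\sum_{k=r}^M\int_\bt f\,\frac{\psi_k\Gamma_k}{1-\bar z}\,dm=f(1)\sum_jc_{Mj}.
\end{equation}
The terms with $j=0$ add up to case (1) of \eqref{rep} with $\psi=R_r$. Each term with $j\ge1$ falls under case (2), and $\psi_k(1)=0$ for $k<M$, while $\psi_M(1)=1$. This proves \eqref{key}.

By \eqref{psi}, \eqref{gam}, and the bound $F_k\le k^4$,
$$
\frac{|\psi_k\Gamma_k|}{|1-z|}\lesssim\chi_kP_kF_k(-B)+k^4e_k,\qquad e_k=(1-\chi_k)P_k+\frac1{1+\ell_k|\th|}.
$$
Since $\deg P_k<N/2$ and $z^{N/2}$ divides $B$, we have $\int P_kF_k(-B)\,dm=\int P_k\,dm\le1$. The Cauchy--Schwarz inequality and \eqref{norm} now give
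$$
\sum_{k=r}^M\int_\bt|f|\chi_kP_kF_k(-B)\,dm\le\Bigl(\int_\bt|f|^2\tilde V\,dm\Bigr)^{1/2}\Bigl(\sum_{k\ge r}\frac1{\ell k^2}\Bigr)^{1/2}\lesssim\frac1{\sqrt{r\ell}} .
$$
For the error terms,
$$
\int_\bt\frac{e_k^2}{V_0}\,dm\lesssim\int_{\rho_k}^\pi\frac{\ell^{-2}+\th^2}{\ell_k^2\th^4}\,d\th+\int_0^\pi\frac{\ell^{-2}+\th^2}{(1+\ell_k\th)^2}\,d\th\lesssim\frac{2^{(3\ve-2)k}}{\ell}+\frac1{\ell_k}\lesssim\frac{2^{-k}}\ell .
$$
Since $\int|f|^2V_0\,dm\lesssim1$, their total contribution is at most
$$
C\sum_{k\ge r}k^42^{-k/2}\ell^{-1/2}\lesssim(r\ell)^{-1/2}.
$$
By \eqref{key}, $|f(1)|\lesssim(r\ell)^{-1/2}$, as claimed.

\smallskip
{\bf Third step: the entropy.} By the first two steps, we can fix $r$, independent of $N$, such that $\lambda_{N-\ell_r}\le\lambda_N/2$. Since $\ell_r=2^r\ell$, some $n\in(N-\ell_r,N]$ satisfies $|f_n(1)|\gtrsim1/\ell$. Apply \eqref{rep} with $j=1$ and $\psi=\psi_M$. As $|B-\omega\bar B^2|\lesssim\min\{1,N|\th|\}$, the bound \eqref{psi} gives
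$$
\frac1\ell\lesssim\int_\bt|f_n|P_M\,dm .
$$
Let $J$ be the arc $|\th|\le\eta$. Since $\int|f_n|^2V_0\,dm\lesssim1$ and $\ell\le\sqrt N$,
$$
\int_{\bt\setminus J}|f_n|P_M\,dm\lesssim\Bigl(\int_\eta^\pi\frac{\ell^{-2}+\th^2}{N^2\th^4}\,d\th\Bigr)^{1/2}\lesssim\frac{N^{-1/4}}\ell .
$$
So $\int_J|f_n|^2P_M\,dm\gtrsim\ell^{-2}$ for large $N$. On $J$ we have $\tilde V\ge\ell P_M$, and therefore
$$
\int_J|\p_n|^2w\,dm\gtrsim1/\ell .
$$
By \eqref{u1} and the crude bound $V\le N^2$, there is $b>0$ such that $w\le e^{-3b\sqrt N}$ on $J$. The set where $|\p_n|\le e^{b\sqrt N}$ contributes at most $e^{-b\sqrt N}$ to the last integral. Since $x^2\log x\ge-1$, we conclude that
$$
\e_n(w)\ge c\,\frac{\sqrt N}\ell-\int_\bt w\,dm .
$$
The last integral is bounded by lemma \ref{l1}, while $\sqrt N/\ell\simeq\sqrt N/\La(N)\to\infty$.
\end{proof}

The next lemma shows that a mass of order $1/\La(n)$ is the most that $|\p_n|^2w\,dm$ can place on a very small set. Its first step is an $L^2$ variant of the inequalities used in the proofs of Rakhmanov's theorem \cite{ra2,mnt1}.

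\begin{lemma}\label{l3}
Under the assumptions of theorem \ref{t2},
$$
\int_\bt\bigl(|\p_n|\sqrt w-1\bigr)^2dm\lesssim\frac1{\La(n)} .
$$
\end{lemma}

\begin{proof}
The constants may depend on $w$ and $\La$, and $n$ is large.

\smallskip
{\bf First step.} Let $f\ge0$ be a trigonometric polynomial of degree at most $n$. Put $x=|\p_n|\sqrt w$ and $u=\sqrt{fw}$. Then $\int x^2dm=1$ and
$$
\int_\bt\frac{u^2}{x^2}\,dm=\int_\bt\frac f{|\p_n|^2}\,dm=\int_\bt u^2dm,
$$
so $\|x-u/x\|_2=\|u-1\|_2$. Pointwise, $|x-\sqrt u|\le|x-u/x|$ and $|\sqrt u-1|\le|u-1|$. Hence
\begin{equation}\label{rak}
\|x-1\|_2\le2\|\sqrt{fw}-1\|_2 .
\end{equation}

{\bf Second step.} Choose real trigonometric polynomials $t_j$ of degree at most $2^j$ with $\|w-t_j\|_\infty\le C_0e^{-\La(2^j)}$. Let $2^p\le n<2^{p+1}$, and put
$$
\delta=2C_0e^{-\La(2^p)},\qquad T=t_p+\delta,\qquad y=\min\Bigl\{1,\frac{\La(n)}{4n}\Bigr\},\qquad R=e^y .
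$$
Then $w<T\le w+2\delta$. Since $\log w\in L^1$ and $\La(2^p)\ge\La(n)/2$,
\begin{equation}\label{tw}
\int_\bt\frac{T-w}T\,dm\le2\sqrt\delta+m\{w<\sqrt\delta\}\lesssim\frac1{\La(n)} .
\end{equation}
By Taylor's formula and Bernstein's inequality, a trigonometric polynomial $t$ of degree at most $k$ satisfies $|t(\th+iv)-t(\th)|\le(e^{k|v|}-1)\|t\|_\infty$. Apply this to $t_{j+1}-t_j$, $j<p$. With $x_j=2^{j+1}y$, concavity gives $\La(2^j)\ge2x_j$, and so
\begin{equation}\label{ann}
|T(z)|\lesssim1+\sum_je^{-2x_j}(e^{x_j}-1)\lesssim1,\qquad R^{-1}\le|z|\le R .
\end{equation}

{\bf Third step.} Write $T=|q|^2$ on $\bt$, where $q\in\cP_n$ has no zeros in the closed unit disk, and put $S=q/\bar q$. We use the seminorm
$$
\|S\|_*^2=\sum_k|k||\hat S(k)|^2=\iint\frac{|S(z)-S(\zeta)|^2}{|z-\zeta|^2}\,dm(z)\,dm(\zeta).
$$
It is subadditive on products of unimodular functions. For a finite Blaschke product, its square equals the degree. We claim that
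\begin{equation}\label{half}
\|S\|_*^2\lesssim1/y\lesssim n/\La(n).
\end{equation}

We have $T(z)=q(z)\overline{q(1/\bar z)}$. By subharmonicity and the inequality $T>w$,
$$
\log^-|q(0)|\le\int_\bt\log^-|q(z/R)|\,dm\le\int_\bt\log^-|q|\,dm\lesssim1 .
$$
Together with \eqref{ann}, this gives $\int\log^+|q(Rz)|\,dm\lesssim1$. If $z_j$ are the zeros of $q$, Jensen's formula now yields
\begin{equation}\label{jen}
\int_\bt\bigl|\log|q(Rz)|\bigr|\,dm+\sum_{|z_j|<R}\log\frac R{|z_j|}\lesssim1 .
\end{equation}
Factor $q=q_1q_2$, where
$$
q_1=\prod_{|z_j|<\sqrt R}\frac{R(z-z_j)}{R^2-\bar z_jz},
$$
and put $S_i=q_i/\bar q_i$. By \eqref{jen}, the product has $d\lesssim1/y$ factors. Its zeros and poles lie outside the closed unit disk, so $S_1$ is a quotient of two Blaschke products of degree $d$. Thus $\|S_1\|_*^2\le4d\lesssim1/y$.

Differentiating the Poisson--Jensen formula in the disk of radius $R$, we get, for $z\in\bt$,
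\begin{align*}
\Bigl|\frac{q_2'(z)}{q_2(z)}\Bigr|&\le\int_\bt\frac{2R\bigl|\log|q(R\xi)|\bigr|}{|R\xi-z|^2}\,dm(\xi)+\sum_{\sqrt R\le|z_j|<R}\frac{R^2-|z_j|^2}{|z-z_j||R^2-\bar z_jz|}\\
&\lesssim\int_\bt\frac{d\mu(\xi)}{y^2+|z-\xi|^2}=:Y(z).
\end{align*}
Here $\mu$ is the sum of $|\log|q(R\xi)||\,dm$ and the masses $\log(R/|z_j|)$ at the points $z_j/|z_j|$. By \eqref{jen}, $\int Y\,dm\lesssim1/y$. For $|z-\zeta|\le y$ we have $Y(z)\simeq Y(\zeta)$, and hence $|S_2(z)-S_2(\zeta)|\lesssim\min\{1,Y(\zeta)|z-\zeta|\}$. It follows that
$$
\int_\bt\frac{|S_2(z)-S_2(\zeta)|^2}{|z-\zeta|^2}\,dm(z)\lesssim Y(\zeta)+\frac1y .
$$
Integration in $\zeta$ gives $\|S_2\|_*^2\lesssim1/y$, and \eqref{half} follows.

\smallskip
{\bf Fourth step.} Take $f=K_n(z,z)/(n+1)$, where the kernel is that of the weight $T$. Let $\Pi$ and $\Pi_0$ be the orthogonal projections of $L^2(m)$ onto $q\cP_n$ and $\cP_n$. For fixed $z$, their integral kernels have $L^2$ norms $\sqrt{(n+1)f(z)T(z)}$ and $\sqrt{n+1}$. Since $q\cP_n\subset\cP_{2n}$, we have $fT\le2$. The two projections have the same rank, so, in terms of Hilbert--Schmidt norms,
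$$
(n+1)\|\sqrt{fT}-1\|_2^2\le\|\Pi-\Pi_0\|_{HS}^2=2\|\Pi(1-\Pi_0)\|_{HS}^2=2\sum_{k>n}\|\Pi z^k\|_2^2 .
$$
The space $q\cP_n=S\bar q\cP_n$ lies in the closed span of the orthonormal system $\{Sz^j\}_{-\infty<j\le n}$. Therefore
$$
\sum_{k>n}\|\Pi z^k\|_2^2\le\sum_{k>n}\sum_{j\le n}|\hat S(k-j)|^2\le\|S\|_*^2 .
$$
By \eqref{half}, $\|\sqrt{fT}-1\|_2^2\lesssim1/\La(n)$. By \eqref{tw} and the bound $fT\le2$,
$$
\|\sqrt{fT}-\sqrt{fw}\|_2^2\le\int_\bt f(T-w)\,dm\lesssim\frac1{\La(n)} .
$$
It remains to apply \eqref{rak}.
\end{proof}

\section{Proofs of the theorems and a corollary}\label{s2}

\begin{proof}[Proof of theorem \ref{t1}]
As in \cite{dk}, we iterate the main lemma, making each new perturbation too small to affect the entropies already obtained. We construct weights $w_j$, each of which is $W$ times a positive function from $A_\La\cap C^\infty$. Start with $w_0=W$, $n_0=0$, and $\delta_1=1$.

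Suppose that $w_{j-1}$, $n_{j-1}$, and $\delta_j$ are given. Since $w_{j-1}$ contains the factor $W$, lemma \ref{l1} shows that $w_{j-1}W^L\to w_{j-1}$ in $A_\La$ as $L\to0$. Rotations act continuously on $A_\La$. So we can choose first $L\le2^{-j}$ and then a small $\th_j\ne0$ such that
$$
\|w_{j-1}W^L(\cdot-\th_j)-w_{j-1}\|_\La<\delta_j/2 .
$$
Put $w_j=w_{j-1}\,g(\cdot-\th_j)$. By lemma \ref{l1}, we can fix $\tau$ so small that
$$
\|w_j-w_{j-1}\|_\La<\delta_j
$$
for all large $N$. The weight $w_*=w_{j-1}(\cdot+\th_j)$ satisfies the assumptions of lemma \ref{l2}, because $\th_j\neq0$. The constant in that lemma does not depend on $N$, while $h(n)\to0$ and $\sqrt n/\La(n)\to\infty$. Also, $\La(N)\le2\La(n)$ for $n\ge N/2$. Hence, for $N$ large enough, there is $n_j>n_{j-1}$ with
\begin{equation}\label{step}
\e_{n_j}(w_j)>h(n_j)\frac{\sqrt{n_j}}{\La(n_j)}+j .
\end{equation}
Choose $\delta_{j+1}\le\delta_j/2$ so small that every weight within uniform distance $2\delta_{j+1}$ of $w_j$ satisfies \eqref{step} and is positive for $1/j\le|\th|\le\pi$.

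The sequence $w_j$ converges in $A_\La$ to a weight $w$, and $\|w-w_j\|_\infty\le2\delta_{j+1}$. Thus $w$ satisfies \eqref{step} for every $j$, and it vanishes exactly at $z=1$. The weights $w_j$ are uniformly bounded, so Fatou's lemma and \eqref{logg} give
$$
\int_\bt\log w\,dm\ge\limsup_j\int_\bt\log w_j\,dm\ge-\frac2\ve-2\Bigl(3+\frac1\ve\Bigr)\sum_{j\ge1}2^{-j}>-\infty .
$$
Normalizing $w$ changes all the entropies by the same constant, which is absorbed by the term $j$ in \eqref{step}.
\end{proof}

\begin{proof}[Proof of theorem \ref{t2}]
With $x_n=|\p_n|\sqrt w$, we have
$$
\e_n=\log\kappa_n+\int_\bt(x_n^2-1)\log^+|\p_n|\,dm-\int_\bt(x_n^2-1)\log^-|\p_n|\,dm .
$$
The first term tends to $\e_\infty$. The last integral tends to zero by \eqref{sz}, \eqref{log}, and dominated convergence, since $x_n^2\log^-|\p_n|\le w$.

Let $v_n=\log^+|\p_n|$. Then $\|v_n\|_1\lesssim1$ by \eqref{log}. By lemma \ref{l3} and \eqref{sup},
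$$
a_n:=\int_\bt(x_n-1)^2v_n\,dm=o\bigl(\sqrt n/\La(n)\bigr).
$$
Write $x_n^2-1=(x_n-1)^2+2(x_n-1)$. By the Cauchy--Schwarz inequality, the middle integral is at most $a_n+C\sqrt{a_n}=o(1+\sqrt n/\La(n))$ in absolute value.
\end{proof}

The Gevrey class $G^s$, $s\ge1$, consists of the functions with $|\hat w(k)|\le Ce^{-c|k|^{1/s}}$ for some $c,C>0$.

\begin{Corollary}\label{c1}
Let $h(n)\to0$ be an arbitrary positive sequence.
\begin{enumerate}
\item There is a continuous weight $w\in(S)$, with an absolutely convergent Fourier series and a single zero, such that $\e_n\ge h(n)\sqrt n$ infinitely often.
\item If $w\in(S)$ is H\"older continuous, then $\e_n=o(\sqrt n/\log n)$. There is $w\in(S)\cap C^\infty$ with $\e_n\ge h(n)\sqrt n/\log n$ infinitely often.
\item If $s>2$ and $w\in(S)\cap G^s$, then $\e_n=o(n^{1/2-1/s})$. There is $w\in(S)\cap G^s$ with $\e_n\ge h(n)n^{1/2-1/s}$ infinitely often.
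\item If $s\le2$ and $w\in(S)\cap G^s$, then $\e_n\to\e_\infty$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Choose $t_1\ge1$ and $t_{j+1}\ge2t_j$ such that $h(n)\le j^{-2}$ for $n\ge t_j$. The functions
$$
\La_1(t)=\sum_j\min\{1,t/t_j\},\qquad\La_2(t)=\sum_j\log(1+t/t_j)
$$
are admissible and are $O(\log^2t)$. The sequences $h(n)\La_1(n)$ and $h(n)\La_2(n)/\log n$ tend to zero. Moreover, $\La_2(t)/\log t\to\infty$, so $A_{\La_2}\subset C^\infty$. Theorem \ref{t1}, applied with these two sequences in place of $h$, gives the examples in (1) and (2). For the example in (3), take $\La(t)=t^{1/s}$.

The remaining claims follow from theorem \ref{t2}. For a H\"older weight of order $\alpha$, Jackson's theorem allows us to take $\La(t)=\alpha\log(1+t)$. For $w\in G^s$, take $\La(t)=ct^{1/s}$ with a small $c$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}]
Let $\Psi(x)=\frac12x\log x$, so that $\e_n=\int\Psi(|\p_n|^2)\,d\s$. By \eqref{sz}, $|\p_n|^2$ converges in $L^1(\s)$ to the function which equals $1/w$ almost everywhere for $m$, and $0$ almost everywhere for $\s_s$. Since $\Psi\ge-1$, Fatou's lemma gives $\liminf\e_n\ge\e_\infty$; compare \cite{beck}. It is therefore enough to prove that
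\begin{equation}\label{goal}
\limsup\frac1N\sum_{n<N}\e_n\le\e_\infty\qquad\text{as }N=2^p\to\infty .
\end{equation}
Put $K=K_{N-1}$ and $k_N(z)=K(z,z)/N$.

\smallskip
{\bf First step: reduction to $k_N$.} For $j\le p$, split $\{0,\dots,N-1\}$ into $2^j$ consecutive blocks of equal length, and call this family $\mathcal D_j$. For a block $I$, put $a_I=(|I|^{-1}\sum_{n\in I}|\p_n|^2)^{1/2}$, and let $I',I''$ be its first and second halves. The inequality $\log x\le x-1$ implies
$$
\frac{\Psi(a^2)+\Psi(b^2)}2-\Psi\Bigl(\frac{a^2+b^2}2\Bigr)\le\frac{(a^2-b^2)^2}{4(a^2+b^2)}\le\frac{(a-b)^2}2 .
$$
Summing over the blocks, we get on $\bt$
$$
\frac1N\sum_{n<N}\Psi(|\p_n|^2)-\Psi(k_N)\le\frac12\sum_{j<p}2^{-j}\sum_{I\in\mathcal D_j}(a_{I'}-a_{I''})^2 .
$$
By the triangle inequality in $\ell^2$,
$$
(a_{I'}-a_{I''})^2\le\frac1{|I'|}\sum_{n\in I'}|\p_n^*-\p_{n+|I'|}^*|^2 .
$$
For $n\le l$, the inner product of $\p_n^*$ and $\p_l^*$ in $L^2(\s)$ equals $\kappa_n/\kappa_l$. Hence $\int|\p_n^*-\p_l^*|^2d\s\le2\log(\kappa_l/\kappa_n)$, and
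$$
\frac1N\sum_{n<N}\e_n-\int_\bt\Psi(k_N)\,d\s\le\sum_{j<p}2^{-j}\sum_{I\in\mathcal D_j}\frac1{|I'|}\sum_{n\in I'}\log\frac{\kappa_{n+|I'|}}{\kappa_n}.
$$
Recall that $\log\kappa_n$ increases from $0$ to $\e_\infty$. So the sum over $\mathcal D_j$ is at most $\e_\infty$, and for fixed $j$ it tends to zero as $N\to\infty$. The right-hand side therefore tends to zero. It remains to show that $\limsup\int\Psi(k_N)\,d\s\le\e_\infty$.

\smallskip
{\bf Second step: two estimates inside the disk.} Let $r=1-1/N$, $N\ge2$, and $u=\log|\p_N^*|$. We first compare the kernel on and near the circle, in the manner of M\'at\'e and Nevai \cite{mn}. For $z\in\bt$, all zeros $\xi$ of $K(\cdot,z)$ lie on $\bt$, and $|r^2z-\xi|\ge r|z-\xi|$. Thus $|K(r^2z,z)|\ge r^NK(z,z)\ge K(z,z)/4$. The Cauchy--Schwarz inequality and the Christoffel--Darboux formula give
\begin{equation}\label{in1}
k_N(z)\le\frac{16}NK(r^2z,r^2z)\le\frac{16\,|\p_N^*(r^2z)|^2}{N(1-r^4)}\le16\,e^{2u(r^2z)} .
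\end{equation}

Next, let $\mathcal U$ be multiplication by $\bar\xi$ in $L^2(d\s(\xi))$, and let $\mathcal A$ be its compression to $\cP_{N-1}$. The characteristic polynomial of $\mathcal A^*$ is $\p_N/\kappa_N$, so $\det(1-z\mathcal A)=\p_N^*(z)/\kappa_N$. On $\cP_{N-1}$, the operator $\mathcal U-\mathcal A$ has rank one. Let $|z|=r$. By the resolvent identity, the compression of $(1-z\mathcal U)^{-1}$ differs from $(1-z\mathcal A)^{-1}$ by an operator of rank at most one. The norm of this difference is at most $2N$. Taking traces, we obtain
$$
\Bigl|N\int_\bt\frac{k_N(\xi)\,d\s(\xi)}{1-z\bar\xi}-N+\frac{z(\p_N^*)'(z)}{\p_N^*(z)}\Bigr|\le2N .
$$
Taking real parts gives
\begin{equation}\label{in2}
\int_\bt\frac{1-r^2}{|\xi-r\zeta|^2}\,k_N(\xi)\,d\s(\xi)\le5-\frac{2r}N\,\partial_ru(r\zeta),\qquad\zeta\in\bt .
\end{equation}

{\bf Third step.} Fix $t>0$ and put $v=(u-t)^+$. Both $v$ and $v^2$ are subharmonic, so their means over circles increase with the radius. Bound $v(r^2\xi)$ by the Poisson integral of $v(r\,\cdot)$ at the point $r\xi$, and use \eqref{in2}:
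\begin{align*}
\int_\bt v(r^2\xi)k_N(\xi)\,d\s(\xi)&\le5\int_\bt v(r\zeta)\,dm(\zeta)-\frac rN\,\frac d{dr}\int_\bt v^2(r\zeta)\,dm(\zeta)\\
&\le5\int_\bt(\log|\p_N|-t)^+dm .
\end{align*}
By \eqref{in1}, $(\frac12\log k_N(\xi)-t-2)^+\le v(r^2\xi)$. Hence
$$
\int_\bt\Psi(k_N)\,d\s\le\int_\bt k_N\min\bigl\{\tfrac12\log k_N,\,t+2\bigr\}\,d\s+5\int_\bt(\log|\p_N|-t)^+dm .
$$
The functions $k_N$ have the same limit in $L^1(\s)$ as $|\p_n|^2$. The first integrand is a continuous function of $k_N$ with linear growth, so its integral tends to $\int\min\{-\frac12\log w,\,t+2\}\,dm\le\e_\infty$. By \eqref{log},
$$
\limsup_{N\to\infty}\int_\bt\Psi(k_N)\,d\s\le\e_\infty+5\int_\bt\bigl(-\tfrac12\log w-t\bigr)^+dm .
$$
Letting $t\to\infty$, we obtain \eqref{goal}.
\end{proof}

Theorems \ref{t1} and \ref{t2} leave open the functions $\La$ just below $\sqrt t$, such as those comparable to $\sqrt t/\log t$ at infinity. The upper bound holds for them, but our construction does not apply. It would be interesting to find the exact condition on $\La$ under which the entropies converge for all Szeg\H o weights in $A_\La$.

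\begin{thebibliography}{99}

\bibitem{aad} M. Alexis, A. Aptekarev, S. Denisov, \emph{Continuity of weighted operators, Muckenhoupt $A_p$ weights, and Steklov problem for orthogonal polynomials}, Int. Math. Res. Not. (2022); arXiv:1912.09377.

\bibitem{adt} A. Aptekarev, S. Denisov, D. Tulyakov, \emph{On a problem by Steklov}, J. Amer. Math. Soc. 29 (2016), 1117--1165.

\bibitem{beck} B. Beckermann, A. Mart\'{\i}nez-Finkelshtein, E. A. Rakhmanov, F. Wielonsky, \emph{Asymptotic upper bounds for the entropy of orthogonal polynomials in the Szeg\H o class}, J. Math. Phys. 45 (2004), 4239--4254.

\bibitem{bn} R. Bessonov, A. Nicolau, \emph{From local to global asymptotic behaviour of orthogonal polynomials}, arXiv:2606.04640.

\bibitem{cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972), 169--191.

\bibitem{dk} S. Denisov, S. Kupin, \emph{On the growth of the polynomial entropy integrals for measures in the Szeg\H o class}, Adv. Math. 241 (2013), 18--32; arXiv:1112.5478.

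\bibitem{dr} S. Denisov, K. Rush, \emph{Orthogonal polynomials on the circle for the weight $w$ satisfying conditions $w,w^{-1}\in{\rm BMO}$}, Constr. Approx. 46 (2017), 285--303.

\bibitem{mn} A. M\'at\'e, P. Nevai, \emph{Bernstein's inequality in $L^p$ for $0<p<1$ and $(C,1)$ bounds for orthogonal polynomials}, Ann. of Math. 111 (1980), 145--154.

\bibitem{mnt1} A. M\'at\'e, P. Nevai, V. Totik, \emph{Asymptotics for the ratio of leading coefficients of orthonormal polynomials on the unit circle}, Constr. Approx. 1 (1985), 63--69.

\bibitem{mnt2} A. M\'at\'e, P. Nevai, V. Totik, \emph{Szeg\H o's extremum problem on the unit circle}, Ann. of Math. 134 (1991), 433--453.

\bibitem{ra1} E. A. Rakhmanov, \emph{On Steklov's conjecture in the theory of orthogonal polynomials}, Math. USSR-Sb. 36 (1980), 549--575.

\bibitem{ra2} E. A. Rakhmanov, \emph{On the asymptotics of the ratio of orthogonal polynomials. II}, Math. USSR-Sb. 46 (1983), 105--117.

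\bibitem{si} B. Simon, \emph{Orthogonal polynomials on the unit circle. Part 1: Classical theory}, Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
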